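\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\hol}{{\mathcal O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\Ga}{\Gamma}
\newcommand{\e}{\epsilon}
\newcommand{\ra}{\rightarrow}

\title[The discriminant of a $(1,3)$-polarization]{Adjoint conditions and the discriminant curve of an Abelian surface of type $(1,3)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of two theorems of Catanese and Sernesi. The first says that the discriminant curve of a general Abelian surface of type $(1,3)$ is irreducible of degree $18$, with $36$ nodes and $72$ cusps, and locates the limits of these points when the surface tends to the square of an elliptic curve. Our argument describes the discriminant of every such surface without elliptic curves, and does not use the branch curve or projective duality.

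The second theorem, on the surfaces with $p_g=q=2$, $K^2=6$ of Alessandro and Catanese, is derived from the heat equation, independently of the first.
\end{abstract}

\maketitle

\section*{Introduction.}

Let $D$ be a polarization of type $(1,3)$ on an Abelian surface $A$. The singular curves of the net $|D|$ form a plane curve $W$, the discriminant. How singular can $W$ be?

Very little, because the curves of the net have arithmetic genus $4$, while a curve which generates $A$ has geometric genus at least $2$. The purpose of this note is to show that this remark, together with the adjoint conditions, almost determines $W$.

Birkenhake and Lange \cite{b-l-13} studied the special pair
$$A_0=E\times E,\qquad D_0=E\times\{0\}+\{0\}\times E+\{(p,-p)\mid p\in E\},$$
where $E$ is an elliptic curve. Lange and Sernesi \cite{la-se} degenerated to this pair, analysed the branch curve of $A\ra\PP^{2\vee}$ and its duality with $W$, and proved that in general $W$ is irreducible, with $72$ cusps and $36$ nodes, some of which might merge into tacnodes. Starting from that result, Catanese and Sernesi \cite{ca-se} obtained the following theorem.

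\begin{thm}\label{main}
The discriminant $W$ of a general pair $(A,D)$ of type $(1,3)$ is an irreducible curve of degree $18$. It has $36$ nodes, $72$ cusps and no other singular point.

Let $E$ be a smooth plane cubic, not equianharmonic, with flexes $P_1,\dots,P_9$ and flex tangents $L_1,\dots,L_9$. The discriminant of $(A_0,D_0)$ is $W_0=3E+L_1+\dots+L_9$. When a general pair tends to $(A_0,D_0)$, each of the $36$ distinct points $L_i\cap L_j$ is the limit of exactly one node of $W$, and each $P_i$ is the limit of exactly eight cusps.
\end{thm}

We prove it without assuming any result of these three papers. If all curves of $|D|$ are integral, the adjoint conditions (Lemma \ref{adjoint}) give a normal form for the net at each singular point. It shows that the incidence curve $\Ga$ of pairs (singular point, curve) is smooth, so $W$ is irreducible simply because $\Ga$ is connected. The cusps are counted by the zeros of a Hessian determinant on $\Ga$. The degeneration is needed only at the end, for one inequality and for the limits.

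\bigskip

Our second topic is a construction of Alessandro and Catanese \cite{al-cat}. Let $x_1,x_2,x_3$ be a canonical basis of $H^0(\hol_A(D))$, let $G\cong(\ZZ/3)^2$ be the group of translations preserving $|D|$, and set
$$C:=\Big\{\sum_j y_j^2y_{j+1}=0\Big\}\subset\PP^2,\qquad S':=\Big\{(y,z)\in C\times A\ \Big|\ \sum_j y_jx_j(z)=0\Big\}.$$
The quotient $S:=S'/G$ is called an AC3 surface. The next result is also due to \cite{ca-se}, where it is deduced from Theorem \ref{main}.

\begin{thm}\label{AC3}
A general AC3 surface is smooth. The smooth AC3 surfaces are minimal of general type, with $p_g=q=2$, $K^2=6$ and Albanese map of degree $3$, and they are dense in an irreducible component of the moduli space.
\end{thm}

This is the new component announced in \cite{al-cat}. Here smoothness takes a few lines, and we also include a proof of the assertion on moduli.

\bigskip

Several ingredients are borrowed. The incidence curve and its Chern class computation, the genus argument of Lemma \ref{types}, and the formula for $W_0$ are in \cite{la-se}, as is a local study of $W$ for general $A$. The persistence of the $36$ nodes of $W_0$, and the idea of following the cusps as degenerate points of $\Ga$, come from \cite{ca-se}. The use of adjoint conditions is classical (see \cite{de-se}); for two nodes, Lemma \ref{adjoint} amounts to the regularity of a Severi variety, cf.\ \cite[\S 1]{la-se} and \cite[Cor.~1.3]{k-lc}. Applying the heat equation to singularities of theta divisors is an idea of Andreotti and Mayer \cite{a-m}.

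\section{Notation}

1) We work over $\CC$. For a pair $(A,D)$ of type $(1,3)$ we put $\sL:=\hol_A(D)$, $V:=H^0(\sL)$ and $\PP^2:=|D|$. The curve corresponding to $y\in\PP^2$ is $D(y)$. We have $D^2=6$ and $p_a(D)=4$. If $|D|$ has no fixed part, then it has no base points: there could be at most $6$, and the group $G$ of order $9$ would permute them freely.

\bigskip

2) We use the standard description by theta functions \cite[Ch.~8]{b-l}. Up to a translation of $D$, every pair is a pair $(A_t,D_t)$, where $t$ lies in the Siegel space $\HH_2$, $A_t=\CC^2/(t\ZZ^2+(\ZZ\oplus3\ZZ))$, and $V$ has the canonical basis
$$x_j(z,t)=\sum_{m\in\ZZ^2+(0,j/3)}\exp(\pi i\, m\cdot tm+2\pi i\, m\cdot z),\qquad j\in\ZZ/3.$$
This basis identifies all the nets $|D_t|$ with one plane, on which $G$ acts through $\mathrm{diag}(1,\e,\e^2)$, $\e=e^{2\pi i/3}$, and the cyclic permutation of the coordinates. Every linear combination $s$ of the $x_j$ is periodic under $\ZZ\oplus3\ZZ$ and satisfies
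\begin{gather}
s(z+tn)=\exp(-\pi i\,n\cdot tn-2\pi i\,n\cdot z)\,s(z),\qquad n\in\ZZ^2,\label{period}\\
\frac{\partial^2s}{\partial z_\alpha\partial z_\beta}=2\pi i\,(1+\delta_{\alpha\beta})\frac{\partial s}{\partial t_{\alpha\beta}}.\label{heat}
\end{gather}
With a suitable level structure the pairs form an algebraic family over an irreducible quotient of $\HH_2$. The word \emph{general} refers to a nonempty Zariski open subset of this base.

\bigskip

3) We call $(A,D)$ \textbf{integral} if all curves of $|D|$ are reduced and irreducible. This is a Zariski open condition, and it implies that $|D|$ has no base points. It holds if $A$ contains no elliptic curve. Indeed, a nontrivial effective decomposition $D\sim D'+D''$ would then have $D'^2,D''^2\geq2$, whence $D^2\geq8$ by the index theorem. In particular the integral pairs are dense in $\HH_2$.

\bigskip

4) A double point of \textbf{type $k$} is one with local equation $u^2=v^{k+1}$. For $k=1,2,3$ it is a node, a cusp, a tacnode.

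\section{Geometry of the singular curves of the net}

In this section $(A,D)$ is integral, $D(y)$ is singular, and $\nu:X\ra D(y)\subset A$ is the normalization.

\begin{lemma}\label{types}
Either $g(X)=3$ and the singular set of $D(y)$ is one node or one cusp, or $g(X)=2$ and it consists of two nodes or of one tacnode.
\end{lemma}

\begin{proof}
The ample curve $D(y)$ generates $A$, so $\nu^*H^0(\Omega^1_A)$ has dimension $2$ and $g(X)\geq2$. The $\delta$-invariants of the singular points add up to $4-g(X)$, which settles the case $g(X)=3$. If $g(X)=2$, then $\nu^*H^0(\Omega^1_A)=H^0(K_X)$ has no base points, so $\nu$ is an immersion. A curve with smooth branches and $\delta=2$ has two nodes or one tacnode.
\end{proof}

Unless $D(y)$ has just one node, it carries a natural subscheme $Z$ of length $2$: the pair of nodes, or the tangent vector $\{u=v^2=0\}$ at the cusp or tacnode.

\begin{lemma}\label{adjoint}
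No other curve of $|D|$ contains $Z$.
\end{lemma}

\begin{proof}
Let $s$ be the equation of $D(y)$, let $s'\in V$ vanish on $Z$, and let $\omega$ be the residue of $(s'/s)\,dz_1\wedge dz_2$, viewed as a form on $X$. Over a singular point $\omega=r(u,v)\,dv/u$, with $r$ vanishing on $Z$. Hence $\omega$ is holomorphic at a node ($u=\pm v$) and at a tacnode ($u=\pm v^2$). At a cusp $(u,v)=(w^3,w^2)$ and $r=O(w^3)$, so $\omega$ is holomorphic and vanishes at the point $p=\{w=0\}$.

Thus $\omega\in H^0(K_X)$ with $g(X)=2$, or $\omega\in H^0(K_X-p)$ with $g(X)=3$. In both cases the space has dimension $2$ and contains $\nu^*dz_1$ and $\nu^*dz_2$ (note that $d\nu(p)=0$). So $\omega$ is a linear combination of these two forms. Since
$$\omega=\frac{s'\,dz_2}{\partial s/\partial z_1}=-\frac{s'\,dz_1}{\partial s/\partial z_2},$$
there is $c\in\CC^2$ such that $s'$ agrees along $\{s=0\}$ with the directional derivative $\partial_cs$.

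Then $h:=(s'-\partial_cs)/s$ is an entire function, periodic under $\ZZ\oplus3\ZZ$, and $h(z+tn)=h(z)+2\pi i\,n\cdot c$ by \eqref{period}. Its differential descends to $A$, so $h$ is affine linear; being periodic under $\ZZ\oplus3\ZZ$, it is constant. Therefore $c=0$, and $s'=hs$ is a multiple of $s$.
\end{proof}

\section{The discriminant curve and its limit at $E\times E$}

\subsection{The incidence curve and the numerical characters of $W$.}

Assume that $|D|$ has no base points and that its curves are reduced. Let $\Ga\subset A\times\PP^2$ be the scheme of pairs $(z,y)$ with $z$ singular on $D(y)$, and let $\pi_1,\pi_2$ be its projections. It is the zero scheme of the $1$-jet of $\sum y_jx_j$, a section of the rank $3$ bundle $J_1(\sL)\boxtimes\hol(1)$. The map $\pi_2$ is finite, and not surjective by Bertini's theorem, so $\Ga$ is a curve. The discriminant is the divisor $W:=\pi_{2*}[\Ga]$.

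Put $\sM:=\sL\boxtimes\hol(1)$. Along $\Ga$, the determinant of the second derivatives of $\sum y_jx_j$ with respect to $z_1,z_2$ is a well defined section of $\sM^2|_\Ga$. We call it the \textbf{Hessian}.

\begin{lemma}\label{local}
Let $z_0$ be a double point of type $k$ of $D(y)$.
\begin{itemize}
\item[(i)] If $k=1$, then $\Ga$ is smooth at $(z_0,y)$, and $\pi_2$ maps this germ isomorphically onto a branch tangent to the pencil of curves through $z_0$. The branch deforms holomorphically with $t$.
\item[(ii)] If $k=2,3$ and $(A,D)$ is integral, then $\Ga$ is smooth at $(z_0,y)$, and in suitable coordinates $\pi_2$ is given by two functions of orders $k$ and $k+1$.
\end{itemize}
In both cases the Hessian has order $k-1$ at $(z_0,y)$.
\end{lemma}

\begin{proof}
Take a basis $s,s',s''$ of $V$ such that $s$ defines $D(y)$, $s'(z_0)=0$ and $s''(z_0)\neq0$. Put $f_0:=s/s''$ and $f_1:=s'/s''$. The curves near $D(y)$ have local equation $f_0+af_1+b=0$, where $(a,b)$ are affine coordinates centred at $y$, and $\Ga$ is defined by
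$$df_0+a\,df_1=0,\qquad b=-f_0-af_1.$$

(i) The Hessian does not vanish, so the implicit function theorem solves the first equation as $z=z(a)$, holomorphically in $t$ as well. The second gives $b=b(a)$, with $b'(0)=-f_1(z_0)=0$. The tangent $\{b=0\}$ is the pencil spanned by $s$ and $s'$.

(ii) By Lemma \ref{adjoint}, $f_1$ does not vanish on $Z$. So $v:=f_1$ is a local coordinate, and $f_0$ has order exactly $2$ on $\{v=0\}$. The Morse lemma with parameter $v$ gives a second coordinate $u$ such that $f_0=u^2+h(v)$, where $h$ has order $k+1$. Now $\Ga$ is
$$u=0,\qquad a=-h'(v),\qquad b=vh'(v)-h(v),$$
and the Hessian is $h''(v)$ up to a unit. The three functions of $v$ have orders $k$, $k+1$ and $k-1$.
\end{proof}

\begin{prop}\label{count}
If $(A,D)$ is integral, then $W$ is irreducible of degree $18$, and its normalization is $\Ga$, of genus $28$. The singular points of $W$ are a node for each binodal curve of $|D|$, a cusp for each cuspidal curve, and a branch with orders $(3,4)$ for each tacnodal curve. Their respective numbers $n,\kappa,m$ satisfy
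\begin{equation}\label{numbers}
n+m=36,\qquad \kappa+2m=72.
\end{equation}
\end{prop}

\begin{proof}
By Lemmas \ref{types} and \ref{local}, $\Ga$ is smooth. The fibre of $\pi_1$ over $z$ is the projectivized kernel of $V\ra J_1(\sL)_z$, hence is connected. The image of $\pi_1$ is the zero set of the determinant of $V\otimes\hol_A\ra J_1(\sL)$. This is a curve in $|3D|$, which is ample and hence connected. So $\Ga$ is connected, and therefore irreducible.

The map $\pi_2$ is injective except over the binodal curves. At such a curve we have two smooth branches, tangent to the pencils through the two nodes, and these pencils are distinct by Lemma \ref{adjoint}. Hence $\pi_2:\Ga\ra W$ is birational, and Lemma \ref{local} gives the list of singularities.

Let $H$ be the class of a line in $\PP^2$. As $\Omega_A^1$ is trivial, $J_1(\sL)\boxtimes\hol(1)$ has a filtration with three quotients isomorphic to $\sM$. Thus $[\Ga]=(D+H)^3$, and from $D^2H^2=6$ we get
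$$\Ga\cdot H=\Ga\cdot D=18,\qquad \deg K_\Ga=\Ga\cdot\big(-3H+3(D+H)\big)=54.$$
So $\deg W=18$ and $g(\Ga)=28$. A branch with orders $(3,4)$ has $\delta=3$, and the genus formula reads
$$n+\kappa+3m=\tbinom{17}{2}-28=108.$$
Counting the zeros of the Hessian, we find $\kappa+2m=2\,\Ga\cdot(D+H)=72$. Subtracting gives $n+m=36$.
\end{proof}

\begin{rem}
Tacnodal curves do occur on special surfaces. Let $X$ be the genus $2$ curve $w^2=q(v)^2+1$, with $q$ a general cubic polynomial. The function $w-q(v)$ shows that $\eta=[\infty_+-\infty_-]$ has order $3$. The image of $X$ in $J(X)/\langle\eta\rangle$ has self-intersection $6$, and its branches at $\infty_\pm$ are tangent. Thus \cite[Prop.~2.2]{la-se}, which excludes tacnodes, requires a generality assumption. We shall get $m=0$ from \eqref{numbers}.
\end{rem}

\subsection{The surface attached to a plane cubic.}

Let $E\subset\PP^2$ be a smooth cubic, with a flex as origin, and write
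$$A_0=\{(p_1,p_2,p_3)\in E^3\mid p_1+p_2+p_3=0\}\cong E\times E.$$
Sending a triple to the line which cuts it out on $E$, we get a finite morphism $A_0\ra\PP^{2\vee}$ of degree $6$, unramified at the triples of distinct points. Let $D_0(y)$ be the pull-back of the pencil of lines through $y\in\PP^2$. This divisor is ample with self-intersection $6$, so it has type $(1,3)$. The map $y\mapsto D_0(y)$ identifies the plane of $E$ with a complete net without base points. For $y\in E$ we have
\begin{equation}\label{triangle}
D_0(y)=\{p_1=y\}+\{p_2=y\}+\{p_3=y\},
\end{equation}
and for $y=0$ this is the divisor $D_0$ of the Introduction.

For $3\eta=0$, the translation by $(\eta,\eta,\eta)$ takes \eqref{triangle} to $D_0(y+\eta)$. These nine translations make up $G$, which therefore permutes the flexes transitively.

\begin{lemma}\label{special}
\begin{itemize}
\item[(i)] If $y\notin E$, then $D_0(y)$ has one node for each $L_i$ through $y$, and is smooth elsewhere.
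\item[(ii)] If $y\in E$ is not a flex, the singularities of $D_0(y)$ are three nodes.
\item[(iii)] $W_0=3E+L_1+\dots+L_9$.
\item[(iv)] If $E$ is not equianharmonic, the points $L_i\cap L_j$ are $36$ distinct points outside $E$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The curve $D_0(y)$ parametrizes the ordered fibres of the projection $\rho:E\ra\PP^1$ with centre $y$. Near a ramification point write $\rho=w^e$. If $e=2$, the two colliding points satisfy $w_1+w_2=0$ and determine the third, so $D_0(y)$ is smooth. If $e=3$, that is, if the fibre is cut out by a flex tangent, the equations are
$$w_1+w_2+w_3=w_1w_2+w_1w_3+w_2w_3=0,$$
and they define a node.

(ii) The three smooth curves in \eqref{triangle} meet transversally in pairs, at the three permutations of $(y,y,-2y)$. These are distinct when $3y\neq0$.

(iii) By (i), (ii) and Lemma \ref{local}(i), $\Ga$ has three reduced sheets over a general point of $E$, one over a general point of $L_i$, and nothing over the complement of these curves.

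(iv) Since $L_i\cap E=\{P_i\}$, the points $L_i\cap L_j$ are not on $E$. Suppose that three flex tangents pass through $y$. Then $\rho$ has three points of total ramification, and no further ramification by Hurwitz' formula. Its monodromy is generated by $3$-cycles, so $\rho$ is a cyclic cover. Hence $E$ has an automorphism of order $3$ with a fixed point, and is equianharmonic.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}

Let $E$ be not equianharmonic, let $t_0\in\HH_2$ represent $(A_0,D_0)$, and let $(A_t,D_t)$ be any integral pair with $t$ close to $t_0$.

\medskip

\textbf{The nodes.} The curve $D_0(L_i\cap L_j)$ has two nodes. By Lemma \ref{local}(i) they yield two branches of $W_t$, which are small deformations of the transversal germs of $L_i$ and $L_j$. These branches meet at a point tending to $L_i\cap L_j$ as $t\ra t_0$. The corresponding curve of $|D_t|$ has two singular points, so it is binodal by Lemma \ref{types}. Thus $n\geq36$, and \eqref{numbers} forces
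$$m=0,\qquad n=36,\qquad\kappa=72.$$
In particular the $36$ nodes just found are all the nodes of $W_t$.

Among integral pairs the condition $m=0$ is Zariski open, because the points of Milnor number at least $3$ form a closed subset of the universal curve, which is proper over the base. We have seen that this open set is not empty. The first part of the theorem now follows from Proposition \ref{count}.

\medskip

\textbf{The cusps.} By properness, a limit of cuspidal curves has a singular point where the Hessian vanishes. By Lemma \ref{special}, the only possible limits in $|D_0|$ are the curves $D_0(P_i)$. So for $t$ close to $t_0$ the $72$ cusps of $W_t$ lie in arbitrarily small disjoint neighbourhoods of $P_1,\dots,P_9$. We may choose these to be permuted transitively by $G$. Since $G$ preserves $W_t$, each of them contains $8$ cusps. \qed

\section{The AC3 surfaces and their component of the moduli space}

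The cubic $C$ is $G$-invariant. It is also smooth: multiplying the three equations $2y_jy_{j+1}=-y_{j-1}^2$ of a singular point gives $y_1y_2y_3=0$, and then all the $y_j$ vanish.

\subsection{Smoothness.} Nothing else about $C$ is needed for the first assertion of Theorem \ref{AC3}.

\begin{prop}\label{smooth}
Let $C\subset\PP^2$ be any smooth curve. For general $t$, the surface $S'_t=\{\sum y_jx_j(z,t)=0\}\subset C\times A_t$ is smooth.
\end{prop}

\begin{proof}
Let $U\subset\HH_2$ be the open set of integral pairs, and consider the hypersurface $\sum y_jx_j(z,t)=0$ in $C\times\CC^2\times U$. At a singular point $(y,z,t)$, the function $\sum y_jx_j$ would vanish together with its first derivatives in $z$ and in $t$. By \eqref{heat} its second derivatives in $z$ would vanish too. Then $D_t(y)$ would have a point of multiplicity at least $3$, contrary to Lemma \ref{types}. So the hypersurface is smooth, and by Sard's theorem so are almost all its fibres over $U$. Finally, smoothness of $S'_t$ is a Zariski open condition.
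\end{proof}

Since $G$ acts freely on $A$, the general AC3 surface $S=S'/G$ is smooth.

\subsection{End of the proof of Theorem \ref{AC3}.}

A smooth $S'$ is an ample divisor in the Abelian threefold $T:=C\times A$, with $S'^3=54$. Hence $K_{S'}$ is ample, $K_{S'}^2=54$ and $\chi(\hol_{S'})=9$. Therefore $K_S$ is ample, $K_S^2=6$ and $\chi(\hol_S)=1$.

By the Lefschetz theorem, $T$ is the Albanese variety of $S'$. The element $\mathrm{diag}(1,\e,\e^2)$ of $G$ fixes $(1,0,0)\in C$, so the invariant $1$-forms are those coming from $A$. This gives $q=p_g=2$. The map $S\ra A/G$ has prime degree $3$, and $S$ is not birational to an Abelian surface, so this is the Albanese map.

The smooth AC3 surfaces form an irreducible family. It remains to show that every small deformation $\tilde S$ of $S$ belongs to it. Such a deformation lifts to a deformation $\tilde S'$ of $S'$ with its free $G$-action, and the Albanese map $\tilde S'\ra\tilde T$ is still an equivariant embedding. In
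$$H_1(\tilde T,\ZZ)=H_1(C,\ZZ)\oplus H_1(A,\ZZ)$$
the first summand is the kernel of $\sum_{g\in G}g$, and the second is the lattice of invariants. Both are thus Hodge substructures. So $\tilde T=\tilde C\times\tilde A$, with $G$ acting diagonally, and faithfully by translations on $\tilde A$.

The divisor $\tilde S'$ has the same cohomology class as $S'$. Hence it is defined by a tensor in $H^0(\tilde C,N)\otimes H^0(\tilde A,\tilde\sL)$, where $\deg N=3$ and $\tilde\sL$ has type $(1,3)$. As $\tilde S'$ is invariant, $G$ is the group of translations preserving $\tilde\sL$. The tensor has rank $3$, like that of $S'$. So sending a point of $\tilde C$ to the fibre of $\tilde S'$ over it embeds $\tilde C$ in $|\tilde\sL|$ as a $G$-invariant cubic, close to $C$ in canonical coordinates.

But $C$ is isolated among the invariant cubics. Indeed, up to a scalar, $\sum y_j^2y_{j+1}$ is the only cubic form which is multiplied by $\e$ under $\mathrm{diag}(1,\e,\e^2)$ and fixed by the cyclic permutation. Hence $\tilde C=C$, and $\tilde S$ is an AC3 surface. \qed

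\end{document}
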